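\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tav}{t_{\rm av}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm (\theenumi)}}

\begin{document}

\title{Scaling limits of trap models on arbitrary and on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the trap model with i.i.d.\ depths in the domain of attraction of an $\alpha$-stable law, $0<\alpha<1$, on any sequence of finite connected graphs. We prove that it is asymptotically a $K$-process, uniformly in time, if and only if the effective resistance between randomly sampled vertices satisfies a four-point condition. On regular graphs, and on graphs of bounded average degree, it is enough that the relaxation time be of smaller order than the volume. On vertex-transitive graphs of arbitrary degree we classify the scaling limits. The $K$-process appears if and only if the relaxation time is negligible compared with the average hitting time. Otherwise the limit lies in an explicit one-parameter family joining the $K$-process to the Fontes--Isopi--Newman diffusion on the circle, unless the graphs are dense, in which case it consists of finitely many coupled $K$-processes.
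\end{abstract}

\keywords{Trap models, $K$-process, effective resistance, vertex-transitive graphs, metastability}

\maketitle

\section{Introduction}

Random walks among heavy-tailed traps were proposed by Bouchaud \cite{bou} as a model of aging. On short time scales such a walk keeps finding deeper traps and slows down \cite{fin, bc}. On a finite graph it eventually starts to commute between the few deepest ones. In this ergodic time scale it is expected to forget the geometry of the graph. This article determines when it does.

The dynamics is the following. Each vertex $x$ of a finite connected graph carries a depth $W_x$, and the depths are i.i.d.\ with a regularly varying tail of index $-\alpha$, $0<\alpha<1$. The walk stays at $x$ for an exponential time of mean $W_x$ and then moves to a uniformly chosen neighbor.

On the complete graph, Fontes and Mathieu \cite{fm} identified the scaling limit as the $K$-process, which enters every finite set of traps with the uniform distribution. Fontes and Lima \cite{fl} obtained the same limit on the hypercube. Jara, Landim and Teixeira \cite{jlt1} obtained it on the torus of dimension $d\ge 2$, and conjectured that it is universal, at least in high dimension. In \cite{jlt2} they gave sufficient conditions, which cover random regular graphs and the supercritical Erd\H os--R\'enyi graph. These conditions require that the walk mix before hitting the center of a small ball when started outside it, and that the balls around typical vertices be isomorphic or have asymptotically i.i.d.\ escape probabilities.

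In dimension $1$ the geometry survives, and the limit is the singular diffusion of Fontes, Isopi and Newman \cite{fin}. Croydon, Hambly and Kumagai \cite{chk}, Croydon \cite{cro} and Noda \cite{noda} extended this to graphs whose resistance metrics converge in a Gromov--Hausdorff sense. That hypothesis excludes the $K$-process, whose states are all at the same resistance from each other.

Our first result is a necessary and sufficient condition for $K$-process behavior, valid for every sequence of graphs: the effective resistance between four sampled vertices must be asymptotically additive. We deduce a sufficient condition which involves only the relaxation time and mean hitting times. For regular graphs and for graphs of bounded average degree it holds as soon as the relaxation time is of smaller order than the volume. This proves the conjecture of \cite{jlt1} with no assumption on the local structure of the graphs.

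The second result is a classification of the scaling limits on vertex-transitive graphs, of any degree. Let $s$ be the limit of $\pi^2/3$ times the ratio of the relaxation time to the average hitting time. The limit is the $K$-process exactly when $s=0$. If the degree is of smaller order than the volume, then $s\le 1$ and this single number determines the limit: the traps hang, by resistors of size $1-s$, from a circle of resistance $12s$. All values of $s$ occur on two-dimensional tori with sides $\ell$ and about $\ell\log\ell$. Dense graphs produce one further type of limit, and there are no others.

The negligibility of the relaxation time with respect to hitting times goes back to Aldous \cite{ald}, who showed that on transitive graphs it governs the exponential behavior of hitting times; see also Hermon \cite{her}. A footnote of \cite{her} announces, as joint work with Benjamini, Tessera and Tointon, that transitive graphs of fixed degree whose mixing and hitting times are comparable converge to a circle in the Gromov--Hausdorff sense. A graph-distance limit does not determine resistances, and we do not use this statement. We identify the eigenvalues and the resistances directly, with no bound on the degree. Hitting times made of a local term and a circular term were recently found for band random graphs in \cite{cls}.

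Several ideas in the proofs are borrowed. Describing metastability by traces and capacities is due to Beltr\'an and Landim \cite{bl}, and a characterization of it through resolvents appears in \cite{lms}. Processes built from compatible finite networks come from Kigami \cite{kig}; for their convergence on trees see \cite{alw}. In the transitive case we use the spectral embedding, as in \cite{lo}, limits of finite symmetry groups, in the spirit of \cite{bft}, and disjointly supported test functions, as in \cite{kor}.

\section{Notation and Results}

A \emph{network} on a finite set $V$ is a symmetric function $c:V\times V\to[0,\infty)$ whose positive entries form a connected graph. Its energy and effective resistance are
\[
\mc E(f,g)=\frac12\sum_{x,y}c(x,y)[f(y)-f(x)][g(y)-g(x)]\;,\qquad
\frac1{R(x,y)}=\min_{f(x)-f(y)=1}\mc E(f)\;,
\]
where $\mc E(f)=\mc E(f,f)$ and $R(x,x)=0$. If $\nu$ is a strictly positive probability on $V$, the \emph{$(c,\nu)$-chain} is the reversible Markov chain with generator
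\[
(Lf)(x)=\frac1{\nu(x)}\sum_y c(x,y)[f(y)-f(x)]\;.
\]
We write $\|\cdot\|$ for the $\ell^1$ norm of measures.

Let $G_N=(V_N,E_N)$ be finite, connected, simple graphs with $n_N=|V_N|\to\infty$. Let $W_x$, $x\in V_N$, be i.i.d.\ strictly positive variables whose tail $\bar F(t)=P[W_x>t]$ does not depend on $N$ and is regularly varying of index $-\alpha$, $0<\alpha<1$. Set
\[
\mc W_N=\sum_{x\in V_N}\deg(x)W_x\;,\qquad \nu_N(x)=\frac{\deg(x)W_x}{\mc W_N}\;.
\]
The \emph{trap model} $X^N$ is the $(c,\nu_N)$-chain with unit conductances on $E_N$. It is the walk of the introduction speeded up by $\mc W_N$. Denote its transition function by $p^N_t$ and the effective resistance of $G_N$ by $R_N$. List the vertices as $x^N_1,x^N_2,\dots$ in decreasing order of $\nu_N$, breaking ties by a fixed rule.

The positions of the deep traps are described by the probability measure
\[
\sigma_N(x)=\frac{\bar F(b_N/\deg(x))}{\sum_y\bar F(b_N/\deg(y))}\;,\qquad
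b_N=\inf\Big\{b>0:\sum_x\bar F\big(b/\deg(x)\big)\le1\Big\}\;.
\]
It is uniform on a regular graph. Throughout, $y^N_1,y^N_2,\dots$ are i.i.d.\ with law $\sigma_N$.

\subsection{Mean-field behavior}

For $r:V\to(0,\infty)$, let $c^r(x,y)=[r(x)r(y)\sum_z r(z)^{-1}]^{-1}$. By the star-mesh transformation, this network has resistances $r(x)+r(y)$, $x\ne y$. The $(c^r,\nu)$-chain stays at $x$ for an exponential time of mean $\nu(x)r(x)$ and then chooses a vertex $y$, possibly $x$, with probability proportional to $1/r(y)$. It is the finite version of the weighted $K$-process of \cite{jlt2}.

\begin{definition}\label{def}
The trap model is \emph{mean-field} if there are functions $r_N:V_N\to(0,\infty)$, possibly depending on the environment, such that for every $i\ge1$
\[
\sup_{t\ge0}\big\|p^N_t(x^N_i,\cdot)-q^N_t(x^N_i,\cdot)\big\|\;\longrightarrow\;0\quad\text{in probability,}
\]
where $q^N_t$ is the transition function of the $(c^{r_N},\nu_N)$-chain.
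\end{definition}

The supremum over $t$ makes this notion independent of any choice of time scale.

\begin{theorem}\label{t1}
Write $R_{ij}=R_N(y^N_i,y^N_j)$. The trap model is mean-field if and only if
\begin{equation}\tag*{{\bf (H1)}}
\frac{R_{12}+R_{34}-R_{13}-R_{24}}{R_{12}+R_{34}+R_{13}+R_{24}}\;\longrightarrow\;0\quad\text{in probability.}
\end{equation}
\end{theorem}

Consider now the rate one simple random walk on $G_N$. Let $m_N(x)=\deg(x)/2|E_N|$ be its stationary state, $\trel$ the inverse of its spectral gap, and $T_N(x)$ the mean hitting time of $x$ starting from $m_N$.

\begin{theorem}\label{t2}
Assume that
\begin{equation}\tag*{{\bf (H2)}}
\frac{\trel\;\sigma_N(y^N_1)}{m_N(y^N_1)\,T_N(y^N_1)}\;\longrightarrow\;0\quad\text{in probability.}
\end{equation}
Then the trap model is mean-field, with $r_N=T_N/2|E_N|$. Condition {\bf (H2)} holds in each of the following cases:
\begin{enumerate}
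\item $\trel=o(n_N)$, and the graphs are regular or have bounded average degree;
\item $\trel\le n_N^{1-\alpha-\epsilon}$ for some $\epsilon>0$, with no restriction on the degrees.
\end{enumerate}
\end{theorem}

\subsection{Scaling limits}

Let $[M]=\{1,\dots,M\}$. A function $R$ on $\bb N\times\bb N$ is a \emph{resistance metric} if, for each $M\ge2$, its restriction to $[M]$ is the effective resistance of a network $c_M$. Fix a strictly positive probability $\nu$ on $\bb N$. We show in Section \ref{sec3} that the transition functions of the $(c_M,\nu(\,\cdot\,|[M]))$-chains converge, as $M\uparrow\infty$, to the transition function $p_t$ of a Markov process $Y$ on $\bb N$. We call it the \emph{$(R,\nu)$-process}.

Suppose that $R(i,j)=r_i+r_j$ for $i\ne j$, with $r_i>0$ and $\sum_i1/r_i=\infty$. Up to the time factor $\nu([M])$, the finite chains are then the traces on $[M]$ of the $K$-process with mean holding times $\nu(i)r_i$ and weights $1/r_i$. These traces converge to the $K$-process \cite{fm, jlt2}, which is therefore the $(R,\nu)$-process.

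The next statement involves no random environment. It applies, in particular, to the deterministic atomic environments of \cite{jlt1}.

\begin{theorem}\label{t3}
Let $X^N$ be any $(c_N,\nu_N)$-chains on $[n_N]$, with transition functions $p^N_t$ and resistances $R_N$. Assume that $\|\nu_N-\nu\|\to0$, where $\nu$ is a strictly positive probability on $\bb N$.
\begin{enumerate}
\item If $R_N(i,j)\to R(i,j)\in(0,\infty)$ for all $i\ne j$, then $R$ is a resistance metric and, for every $i$,
\[
\lim_{N\to\infty}\,\sup_{t\ge0}\|p^N_t(i,\cdot)-p_t(i,\cdot)\|=0\;.
\]
Moreover, for each $T>0$, the processes $X^N$ and $Y$ started from $i$ can be coupled so that the Lebesgue measure of $\{t\le T:X^N_t\ne Y_t\}$ vanishes in probability.
\item Conversely, if $R$ is a resistance metric and $p^N_t(i,j)\to p_t(i,j)$ for all $t,i,j$, then $R_N\to R$ pointwise.
\end{enumerate}
\end{theorem}

The coupling gives convergence in the topology used in \cite{jlt2}.

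Return to the trap model and identify $x^N_i$ with $i$. Let $w_1>w_2>\cdots$ be the points of a Poisson process of intensity $\alpha w^{-1-\alpha}dw$, and let $\nu(i)=w_i/\sum_kw_k$. Let $R$ be a random resistance metric, independent of $\nu$. We say that the trap model \emph{converges to the $(R,\nu)$-process in the scale $\theta_N$} if the environments and $(R,\nu)$ can be coupled so that, almost surely, $\|\nu_N-\nu\|\to0$ and the conclusions of Theorem \ref{t3}(i) hold for $X^N_{t\theta_N}$.

\begin{corollary}\label{c1}
The trap model converges to the $(R,\nu)$-process in the scale $\theta_N$ if and only if the array $\{R_N(y^N_i,y^N_j)/\theta_N\}_{i,j}$ converges in law to $R$. In particular, if {\bf (H2)} holds and $T_N(y^N_1)/(2|E_N|\theta_N)$ converges in law to a variable $r\in(0,\infty)$, the limit is the $K$-process in which the $r_i$ are independent copies of $r$.
\end{corollary}

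\subsection{Vertex-transitive graphs}

Suppose that $G_N$ is vertex-transitive, of degree $d_N$. Then $T_N(x)$ is a constant $\tav$, the average hitting time. Set
\[
s_N=\frac{\pi^2}3\,\frac{\trel}{\tav}\;,\qquad \theta_N=\frac{\tav}{n_Nd_N}\;.
\]

\begin{theorem}\label{t4}
Let $G_N$ be vertex-transitive. The trap model is mean-field if and only if $s_N\to0$. Its limits in the scale $\theta_N$ are the $(R,\nu)$-processes below, where $i\ne j$.
\begin{enumerate}
\item If $s_N\to0$, it converges to the $K$-process: $R(i,j)=2$.
\item If $d_N=o(n_N)$, then $\limsup_N s_N\le1$. If, in addition, $s_N\to s$, it converges with
\[
R(i,j)=2(1-s)+12\,s\,|U_i-U_j|\,\big(1-|U_i-U_j|\big)\;,
\]
where the $U_i$ are i.i.d.\ and uniform on $[0,1]$.
\item If $\liminf_N d_N/n_N>0$ and $\liminf_N s_N>0$, every subsequence has a further subsequence along which it converges with
\[
R(i,j)=2h+\varrho(U_i,U_j)\;.
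\]
Here $h>0$, the $U_i$ are i.i.d.\ and uniform on a finite set $S$ with $|S|\ge2$, and $\varrho$ is the resistance of a network on $S$ invariant under a transitive group of permutations.
\end{enumerate}
\end{theorem}

Every sequence of transitive graphs has a subsequence covered by one of the three cases. In (ii), $s=1$ gives the resistance metric of a circle, hence the diffusion of \cite{fin} with speed measure $\sum_i\nu(i)\delta_{U_i}$. In (iii), the traps with a common label $U_i$ form a community, and the trace of the limit on each community is a $K$-process. By Corollary \ref{c1}, convergence to a $K$-process in any scale and with any weights implies {\bf (H1)}. It is therefore impossible unless $s_N\to0$.

\subsection{Examples}

\noindent{\bf Thin tori.} Let $G_N=(\bb Z/L\bb Z)\times(\bb Z/\ell\bb Z)$, with $L\ge\ell\to\infty$. The eigenvalues of the walk are $\sin^2(\pi j/L)+\sin^2(\pi k/\ell)$, so $\trel\sim L^2/\pi^2$. By \eqref{eig} below, $\tav$ is the sum of the inverses of the nonzero ones. The terms with $k=0$ add up to $(L^2-1)/3$. For $k\ne0$ and $c=\sin(\pi k/\ell)$, comparison with an integral shows that the sum over $j$ is $L/(c\sqrt{1+c^2})+O(c^{-2})$. Hence
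\[
\tav=\frac{L^2}3+\frac2\pi\,L\ell\log\ell+O(L\ell)\;.
\]
If $L/(\ell\log\ell)\to\kappa\in[0,\infty]$, then $s=\pi\kappa/(\pi\kappa+6)$. Thus every $s\in[0,1]$ occurs, and the $K$-process appears exactly when $L=o(\ell\log\ell)$.

\smallskip\noindent{\bf Dense graphs.} Let $G_N$ be the Cartesian product of the complete graph $K_N$ with a fixed connected transitive graph $H$, $|H|\ge2$. If $\lambda$ runs over the Laplacian eigenvalues of $H$, the eigenvalues of the walk are $\lambda/d_N$ and, with multiplicity $N-1$, $(N+\lambda)/d_N$. So $\trel$ and $\tav$ are both of order $n_N$, and case (iii) occurs. When $H$ is an edge, this is a graph of diameter $2$ which is not mean-field. In particular, $o(n_N)$ cannot be replaced by $O(n_N)$ in Theorem \ref{t2}(i).

\smallskip\noindent{\bf Percolation.} Let $G_N$ be the cluster of the origin inside $[-N,N]^d$, $d\ge2$, for supercritical bond percolation conditioned on the origin being in the infinite cluster. Mathieu and Remy \cite{mr} proved that almost surely $n_N\ge cN^d$ and $\trel=O(N^2)$. For $d\ge3$, Theorem \ref{t2}(i) applies.

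For $d=2$, fix $\ell$ and let $f(z)=[1-\log(1+|z-y|)/\log\ell]_+$. Then $\mc E(f)\le C/\log\ell$ and $m_N(f)\to0$, uniformly in $y$. By \eqref{green} and the Schwarz inequality, $[f(y)-m_N(f)]^2\le\mc E(f)\,T_N(y)/2|E_N|$. As $\ell$ is arbitrary, $\min_y m_N(y)T_N(y)\to\infty$. Since $\sigma_N\le C/n_N$ by \eqref{potter}, {\bf (H2)} holds.

The trap model on the cluster is thus mean-field for all $d\ge2$. This treats the version in a box of a problem posed for the torus in \cite{jlt2}. We do not identify here the limit law of $r_N$.

\section{Resistance and trace process}\label{sec3}

This section contains two comparison estimates for reversible chains, and the proof of Theorem \ref{t3}.

We first recall standard facts on networks \cite[Chapter 2]{kig}. The resistance $R$ is a metric. For $A\subset V$ with $|A|\ge2$, the \emph{trace} $\mc E_A(f)=\min\{\mc E(g):g|_A=f\}$ is the energy of a network on $A$, whose resistance is the restriction of $R$. The minimizer is the harmonic extension $Hf$. It satisfies $\|Hf\|_\infty\le\|f\|_\infty$, and $\mc E(u,Hf)=\mc E_A(u|_A,f)$ for all $u$. For $a\in A$, the matrix of $\mc E_A$ on functions vanishing at $a$ is the inverse of
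\begin{equation}\label{ga}
\mc G_a(x,y)=\tfrac12\,[R(x,a)+R(y,a)-R(x,y)]\;,\qquad x,y\in A\setminus\{a\}\;.
\end{equation}
Equivalently, the dual form of $\mc E_A$ is $-\frac12\sum_{x,y\in A}v(x)v(y)R(x,y)$, on vectors with $\sum_x v(x)=0$. In particular, $R|_A$ determines $\mc E_A$, and the trace of $c^r$ on $A$ is $c^{r|_A}$.

For quadratic forms, $\mc E\approx_\delta\mc E'$ means $(1+\delta)^{-1}\mc E\le\mc E'\le(1+\delta)\mc E$. This relation holds for two energies if and only if it holds for their duals.

\subsection{Comparison estimates}

\begin{lemma}\label{l1}
There is a nondecreasing function $\omega$, with $\omega(0+)=0$, such that the following holds. Consider a $(c,\nu)$-chain on $V$, a $(c',\nu')$-chain on $V'$, and $A\subset V\cap V'$. Let $\bar\nu=\min\{\nu,\nu'\}$ on $A$. If $0<\delta\le1$, $\bar\nu(A)\ge1-\delta$ and $\mc E_A\approx_\delta\mc E'_A$, then
\[
\sup_{t\ge0}\|p_t(x,\cdot)-p'_t(x,\cdot)\|\le\frac{\omega(\delta)}{\sqrt{\bar\nu(x)}}\;,\qquad x\in A\;.
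\]
\end{lemma}

\begin{proof}
Denote by $|\cdot|_A$ the norm of $L^2(A,\bar\nu)$. Let $J_t=(1-tL)^{-1}$ and $J'_t=(1-tL')^{-1}$, which are Markov operators. Take $f$, $f'$ with values in $[-1,1]$, and set $u=J_tf$, $u'=J'_tf'$, and $w=u-u'$ on $A$.

We have $t\mc E(u,g)=\<f-u,g\>_\nu$ for every $g$. Choose $g=Hw$. Since $|f-u|\le2$, $|Hw|\le2$, and $\nu-\bar\nu$ is a positive measure of mass at most $\delta$,
\[
\big|\,t\mc E_A(u,w)-\<f-u,w\>_{\bar\nu}\,\big|\le4\delta\;.
\]
Subtracting the same estimate for the second chain gives
\[
t\mc E_A(w)+|w|_A^2\le\<f-f',w\>_{\bar\nu}+t(\mc E'_A-\mc E_A)(u',w)+8\delta\;.
\]
The form $\mc E'_A-\mc E_A$ lies between $-\delta\mc E_A$ and $\delta\mc E_A$, so
\[
(\mc E'_A-\mc E_A)(u',w)\le\delta\,\mc E_A(u')^{1/2}\mc E_A(w)^{1/2}\le\mc E_A(w)+\tfrac14\delta^2\mc E_A(u')\;.
\]
Also, $t\mc E_A(u')\le2t\mc E'(u')=2\<f'-u',u'\>_{\nu'}\le1/2$. Therefore $|w|_A^2\le|f-f'|_A|w|_A+9\delta$, which implies
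\[
|J_tf-J'_tf'|_A\le|f-f'|_A+3\sqrt\delta\;.
\]

Iterating, $|J_{t/k}^kf-(J'_{t/k})^kf|_A\le3k\sqrt\delta$ for every $f:V\cup V'\to[-1,1]$. By the spectral theorem, $e^{tL}-J_{t/k}^k$ has norm in $L^2(\nu)$ at most $\epsilon_k=\sup_{s\ge0}|e^{-s}-(1+s/k)^{-k}|$, and $\epsilon_k\to0$. The same holds for $L'$. Hence
\[
|e^{tL}f-e^{tL'}f|_A\le\omega(\delta):=\inf_{k\ge1}\{2\epsilon_k+3k\sqrt\delta\}\;.
\]
Keep only the term $x$ in the norm, and take the supremum over $f$.
\end{proof}

In the other direction, the transition function controls the resistance. For $\lambda>0$, set
\[
u_\lambda(x,y)=\frac1{\nu(y)}\int_0^\infty e^{-\lambda t}p_t(x,y)\,dt\;,\qquad
R_\lambda(x,y)=u_\lambda(x,x)+u_\lambda(y,y)-2u_\lambda(x,y)\;.
\]

\begin{lemma}\label{l2}
For every $(c,\nu)$-chain and $x\ne y$,
\begin{equation}\label{rl}
\frac1{R(x,y)}\le\frac1{R_\lambda(x,y)}\le\frac1{R(x,y)}+\lambda\;.
\end{equation}
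Let $0<\eta<1/4$. If a $(c',\nu)$-chain satisfies $\sup_t\|p_t(z,\cdot)-p'_t(z,\cdot)\|\le\frac\eta4\min\{\nu(x),\nu(y)\}$ for $z=x,y$, then
\[
1-2\sqrt\eta\le\frac{R'(x,y)}{R(x,y)}\le\frac1{1-2\sqrt\eta}\;\cdot
\]
\end{lemma}

\begin{proof}
The function $u_\lambda$ is the reproducing kernel of $\mc E+\lambda\<\cdot,\cdot\>_\nu$. So $1/R_\lambda(x,y)$ is the minimum of $\mc E(f)+\lambda\<f,f\>_\nu$ over $f(x)-f(y)=1$. This gives the first inequality. For the second, test with the equilibrium potential, which takes values in $[0,1]$.

Under the additional hypothesis, $|R_\lambda-R'_\lambda|\le\eta/\lambda$ at $(x,y)$. Take $\lambda=\sqrt\eta/R$. By \eqref{rl}, $(1-2\sqrt\eta)R\le R'_\lambda\le(1+\sqrt\eta)R$. By \eqref{rl} again, $R'\ge R'_\lambda$ and $1/R'\ge1/R'_\lambda-\lambda\ge(1-2\sqrt\eta)/R$.
\end{proof}

\subsection{The limit process}

Fix a resistance metric $R$ and a strictly positive probability $\nu$ on $\bb N$. Let $\hat p^M_t$ be the transition function of the $(c_M,\nu(\,\cdot\,|[M]))$-chain, and let $\delta_M=1-\nu([M])$. For $M'\ge M$, the trace of $c_{M'}$ on $[M]$ is $c_M$. By Lemma \ref{l1} with $A=[M]$, the sequence $\hat p^M_t(i,\cdot)$ is Cauchy in $\ell^1$, uniformly in $t$. Its limit $p_t$ satisfies
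\begin{equation}\label{cauchy}
\sup_{t\ge0}\|\hat p^M_t(i,\cdot)-p_t(i,\cdot)\|\le\omega(\delta_M)\,\nu(i)^{-1/2}\;,\qquad i\le M\;.
\end{equation}
Stochasticity, reversibility, continuity in $t$ and the Chapman--Kolmogorov equations pass to the limit. So $p_t$ defines a Markov process $Y$ on $\bb N$ which is continuous in probability. We take a measurable version.

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Fix $M\ge2$. The conductance between $i$ and $j$ in the trace of $c_N$ on $[M]$ is at most $1/R_N(i,j)$, so it is bounded. The matrices \eqref{ga} converge. Hence any limit point of the traces has an energy matrix which is the inverse of the matrix \eqref{ga} built from $R$. It is therefore a connected network with resistance $R|_{[M]}$, and it is unique. So $R$ is a resistance metric, and the traces converge to $c_M$.

For large $N$, Lemma \ref{l1} then applies to $p^N$ and $\hat p^M$, with $A=[M]$ and $\delta=2\delta_M$, provided $2\delta_M\le1$. Combine it with \eqref{cauchy} and let $M\uparrow\infty$ to get the first assertion.

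Fix $\epsilon>0$. The vector $(X^N_{k\epsilon})_{k\le T/\epsilon}$ converges in total variation to $(Y_{k\epsilon})_{k\le T/\epsilon}$. Couple the processes so that these vectors agree with probability tending to one. By reversibility, $p^N_t(j,j)$ is nonincreasing in $t$. Comparison with the stationary chain gives, for $k\epsilon\le t\le(k+1)\epsilon$,
\[
P_i[X^N_t\ne X^N_{k\epsilon}]\le\frac1{\nu_N(i)}\sum_j\nu_N(j)\,[1-p^N_\epsilon(j,j)]\;.
\]
The analogous bound holds for $Y$. Both bounds vanish as $N\uparrow\infty$ and then $\epsilon\downarrow0$. Integrate in $t$, and let $\epsilon=\epsilon_N$ decrease slowly.

(ii) Define $R_\lambda$ from $p_t$ and $\nu$. By \eqref{cauchy}, it is the limit of the corresponding quantities for $\hat p^M$, so it satisfies \eqref{rl}. By dominated convergence, it is also the limit of those for $p^N$. Thus $\limsup_N|1/R_N(i,j)-1/R(i,j)|\le\lambda$ for every $\lambda>0$.
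\end{proof}

\section{Trap models on arbitrary graphs}

Here we establish Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1}. Let $A^N_M=\{x^N_1,\dots,x^N_M\}$.

\subsection{The deep traps}

\begin{lemma}\label{l3}
We have $\max_x\sigma_N(x)\to0$. The environment can be coupled with independent sequences $(w_i)$ and $(y^N_i)$ so that $P[x^N_i=y^N_i]\to1$ for every $i$, and $\sum_i|\nu_N(x^N_i)-\nu(i)|\to0$ in probability.
\end{lemma}

\begin{proof}
We use standard properties of regular variation \cite[Chapter 1]{bgt}. Fix $\beta\in(\alpha,1)$. Since $n_N\bar F(b_N)\le1$, we have $b_N\ge n_N^{1/\beta}$ for large $N$. Degrees are smaller than $n_N$, so $b_N/\deg(x)\to\infty$ uniformly in $x$. Consequently, for each $t>0$,
\[
\frac{\bar F(tb_N/\deg(x))}{\bar F(b_N/\deg(x))}\;\longrightarrow\; t^{-\alpha}\quad\text{uniformly in }x\;.
\]
By the definition of $b_N$, this forces $\sum_x\bar F(b_N/\deg(x))\to1$. Potter's bound gives, for large $N$,
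\begin{equation}\label{potter}
\sigma_N(x)\le\frac{\bar F(b_N/\deg(x))}{n_N\bar F(b_N)}\le\frac{2\deg(x)^\beta}{n_N}\le2n_N^{\beta-1}\;.
\end{equation}
Let $\xi_x=\deg(x)W_x/b_N$. Then $P[\xi_x>t]=(1+o(1))\,t^{-\alpha}\sigma_N(x)$ uniformly in $x$. By Karamata's theorem,
\begin{equation}\label{kar}
\lim_{N\to\infty}\sum_xE[\xi_x;\,\xi_x\le\epsilon]=\frac\alpha{1-\alpha}\,\epsilon^{1-\alpha}\;.
\end{equation}

Fix $\epsilon>0$. By Le Cam's inequality, the set $\{x:\xi_x>\epsilon\}$ is within $o(1)$, in total variation, of a Poisson process of intensity $\epsilon^{-\alpha}\sigma_N$. Given this set, the corresponding $\xi_x$ are independent, and their laws converge, uniformly in $x$, to the law with tail $(t/\epsilon)^{-\alpha}$, $t\ge\epsilon$. We may thus couple $\{(x,\xi_x):\xi_x>\epsilon\}$ with $\{(y^N_i,w_i):w_i>\epsilon\}$ so that, with probability tending to one, the positions agree and the depths differ by $o(1)$. The $w_i$ are distinct, so the orderings agree too. Let $\epsilon$ decrease slowly with $N$. By \eqref{kar} and the finiteness of $\sum_iw_i$, we get $\sum_i|\xi_{x^N_i}-w_i|\to0$ in probability. It remains to normalize.
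\end{proof}

In particular, $1/\nu_N(x^N_i)$ is tight for each $i$, and $\nu_N(A^N_{M_N})\to1$ in probability whenever $M_N\uparrow\infty$.

\begin{lemma}\label{l4}
Suppose that there are $M_N\uparrow\infty$, $\delta_N\downarrow0$ and functions $r_N$ such that, with probability tending to one, the traces on $A^N_{M_N}$ of the energies of $G_N$ and of $c^{r_N}$ are related by $\approx_{\delta_N}$. Then the trap model is mean-field, with these functions $r_N$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l1} with $\nu=\nu'=\nu_N$ and $A=A^N_{M_N}$, and use the preceding observation.
\end{proof}

\subsection{The four-point condition}

The resistances between the deep traps may be of very different orders. The next estimate is insensitive to this.

\begin{lemma}\label{l5}
Let $A$ be a set of $M\ge4$ points of a network, and let $0<12M\sqrt\epsilon\le1$. Assume that, for all distinct $i,j,k,l\in A$,
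\[
|R_{ij}+R_{kl}-R_{ik}-R_{jl}|\le\epsilon\,(R_{ij}+R_{kl}+R_{ik}+R_{jl})\;.
\]
Then there is $r:A\to(0,\infty)$ such that $\mc E_A\approx_{12M\sqrt\epsilon}\mc E^r$, where $\mc E^r$ is the energy of $c^r$.
\end{lemma}

\begin{proof}
Let $\{a,b\}$ be a closest pair in $A$, and let $e$ be a point of $A\setminus\{a,b\}$ closest to this pair. Choose the labels so that $R_{ae}\le R_{be}$. Then $b$ and $e$ are the two points nearest to $a$. Write $\mc G=\mc G_a$ and $\rho=\mc G(b,e)$, so that $0\le\rho\le R_{ab}/2$. Set $r_a=\rho$, and $r_i=R_{ia}-\rho\ge R_{ia}/2$ for $i\ne a$.

For distinct $i,j,k\ne a$, the hypothesis and the triangle inequality give
\[
|\mc G(i,j)-\mc G(i,k)|=\tfrac12|R_{ja}+R_{ik}-R_{ji}-R_{ak}|\le3\epsilon\max\{R_{ia},R_{ja},R_{ka}\}\;.
\]
Any pair $\{i,j\}$ can be turned into $\{b,e\}$ by at most two such substitutions. Hence $|\mc G(i,j)-\rho|\le6\epsilon\max\{R_{ia},R_{ja}\}$ for $i\ne j$. On the other hand, both $\mc G(i,j)$ and $\rho$ lie in $[0,\min\{R_{ia},R_{ja}\}]$. Taking the geometric mean of the two bounds,
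\[
|\mc G(i,j)-\rho|\le\sqrt{6\epsilon R_{ia}R_{ja}}\le5\sqrt{\epsilon\,r_ir_j}\;,\qquad i\ne j\;.
\]

The matrix \eqref{ga} of $c^r$ is $\mc G^r(i,j)=\rho+r_i\mathbf 1\{i=j\}$, which has the same diagonal as $\mc G$. Therefore
\[
|v\cdot(\mc G-\mc G^r)v|\le5M\sqrt\epsilon\sum_{i\ne a}r_iv_i^2\le5M\sqrt\epsilon\;v\cdot\mc G^rv\;.
\]
If $\rho=0$, replace $r_a$ by a positive number so small that the comparison of $\mc G$ and $\mc G^r$ holds with $6$ in place of $5$. Inverting the matrices finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume {\bf (H1)}. By Lemma \ref{l3}, for fixed $M$ and $\epsilon$ the hypothesis of Lemma \ref{l5} holds on $A^N_M$ with probability tending to one. This remains true along some $M_N\uparrow\infty$ and $\epsilon_N\downarrow0$ with $M_N\sqrt{\epsilon_N}\to0$. Take the function given by Lemma \ref{l5}, extend it by $1$ to $V_N$, and apply Lemma \ref{l4}.

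Conversely, suppose that the model is mean-field. Since $1/\nu_N(x^N_i)$ is tight, Lemma \ref{l2} shows that $R_N(x^N_i,x^N_j)/[r_N(x^N_i)+r_N(x^N_j)]\to1$ in probability for $i\ne j$. The numerator in {\bf (H1)} vanishes for resistances of the form $r_i+r_j$. So {\bf (H1)} holds for $x^N_1,\dots,x^N_4$ and, by Lemma \ref{l3}, for $y^N_1,\dots,y^N_4$.
\end{proof}

\subsection{The spectral condition}

Let $P$ be the transition matrix of the simple random walk on $G_N$. Let $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n_N-1}\le2$ be the eigenvalues of $I-P$, with real eigenfunctions $\varphi_k$ orthonormal in $L^2(m_N)$. Thus $\trel=1/\lambda_1$. With $Z(x,y)=\sum_{k\ge1}\varphi_k(x)\varphi_k(y)/\lambda_k$, one has \cite[Chapters 2, 3]{af}
\begin{equation}\label{green}
T_N(x)=Z(x,x)\;,\qquad 2|E_N|\,R_N(x,y)=Z(x,x)+Z(y,y)-2Z(x,y)\;.
\end{equation}
Since $\sum_{k\ge0}\varphi_k(x)^2=1/m_N(x)$ and $m_N(x)\le1/2$,
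\begin{equation}\label{quarter}
m_N(x)\,T_N(x)\ge\tfrac12[1-m_N(x)]\ge\tfrac14\;.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\rho(x,y)=Z(x,y)/\sqrt{T_N(x)T_N(y)}$. By Parseval's identity, for every $x$,
\[
\sum_ym_N(y)T_N(y)\rho(x,y)^2=\frac1{T_N(x)}\sum_{k\ge1}\frac{\varphi_k(x)^2}{\lambda_k^2}\le\trel\;.
\]
If $\kappa_N(y^N_1)$ denotes the variable in {\bf (H2)}, this yields $E[\rho(y^N_2,y^N_1)^2/\kappa_N(y^N_1)]\le1$. Hence
\begin{equation}\label{decor}
\rho(y^N_1,y^N_2)\longrightarrow0\quad\text{in probability.}
\end{equation}
By \eqref{green}, the dual of the trace on a set $A$ is $(2|E_N|)^{-1}\sum_{x,y\in A} v(x)v(y)Z(x,y)$. The dual for $c^{r_N}$ is $\sum_{x\in A}r_N(x)v(x)^2$. They differ by at most $|A|\max_{x\ne y\in A}|\rho(x,y)|$ times the latter. By \eqref{decor} and Lemma \ref{l3}, Lemma \ref{l4} applies with $M_N$ increasing slowly.

By \eqref{quarter}, {\bf (H2)} holds if $\trel\,\sigma_N(y^N_1)\to0$ in probability. This is immediate for regular graphs with $\trel=o(n_N)$. In case (ii) it follows from \eqref{potter}, with $\beta<\alpha+\epsilon$. Finally, if the average degree is at most $D$, then \eqref{potter} gives $\sigma_N\{\deg>k\}\le2Dk^{\beta-1}$, while $\sigma_N(x)\le2k/n_N$ when $\deg(x)\le k$. So $n_N\sigma_N(y^N_1)$ is tight, which settles (i).
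\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Speeding up a chain by $\theta_N$ divides its resistances by $\theta_N$. Suppose that the array converges in law. By Lemma \ref{l3}, the pair formed by $(\nu_N(x^N_i))_i$ and $(R_N(x^N_i,x^N_j)/\theta_N)_{i,j}$ converges in law to $(\nu,R)$, with independent coordinates. Use the Skorohod representation and Theorem \ref{t3}(i). The converse follows from Theorem \ref{t3}(ii) and Lemma \ref{l3}. Under {\bf (H2)}, \eqref{green} and \eqref{decor} show that $R_N(y^N_i,y^N_j)/[r_N(y^N_i)+r_N(y^N_j)]\to1$ in probability, which gives the last claim.
\end{proof}

\section{Trap models on vertex-transitive graphs}

We now turn to Theorem \ref{t4}, and write $n$, $d$, $m$ for $n_N$, $d_N$, $m_N$. Both $m$ and $\sigma_N$ are uniform. Averaging \eqref{green} and using \eqref{quarter},
\begin{equation}\label{eig}
\tav=\sum_{k\ge1}\frac1{\lambda_k}\ge\frac n4\;\cdot
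\end{equation}
We measure time in units of $\tav$. Let $\mc L=\tav(P-I)$ and
\[
\Gamma(f,g)(x)=\frac{\tav}{2d}\sum_{y\sim x}[f(y)-f(x)][g(y)-g(x)]\;.
\]
Set $\mc D(f,g)=\int\Gamma(f,g)\,dm=-\<f,\mc Lg\>_m$, with the abbreviations $\Gamma(f)$ and $\mc D(f)$ when $f=g$. The eigenvalues $\mu_k=\tav\lambda_k$ of $-\mc L$ satisfy $\sum_{k\ge1}1/\mu_k=1$. Hence $\mu_k\ge k$. Note that $s_N=\pi^2/(3\mu_1)$.

Let $\mc Z=Z/\tav$ and $\mc Z_j(x,y)=\sum_{k=1}^j\varphi_k(x)\varphi_k(y)/\mu_k$. By \eqref{green} and orthonormality,
\begin{equation}\label{tail}
\frac{R_N}{\theta_N}=2(1-\mc Z)\;,\qquad
\iint(\mc Z-\mc Z_j)^2\,dm\,dm=\sum_{k>j}\frac1{\mu_k^2}\le\frac1{\mu_{j+1}}\;\cdot
\end{equation}
By Corollary \ref{c1}, it is enough to find the limit law of $\{\mc Z(y^N_i,y^N_l)\}_{i\ne l}$.

\subsection{The spectral embedding}

Until the proof of Theorem \ref{t4}, assume that $\mu_k\to\bar\mu_k\in[k,\infty]$ for every $k\ge1$, and that $\bar\mu_1<\infty$. By Fatou's lemma,
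\begin{equation}\label{fatou}
\sum_{k\ge1}1/\bar\mu_k\le1\;.
\end{equation}

Call $j\ge1$ \emph{admissible} if $\bar\mu_j<\bar\mu_{j+1}$. Admissible indices exist, since $\bar\mu_k\ge k$. Fix one, and define
\[
\Phi=(\varphi_1,\dots,\varphi_j):V_N\to\bb R^j\;.
\]
For large $N$, the span of $\varphi_1,\dots,\varphi_j$ is a sum of eigenspaces. So each automorphism $\gamma$ of $G_N$ acts by an orthogonal matrix: $\Phi(\gamma x)=O_\gamma\Phi(x)$. By transitivity, $|\Phi(x)|^2$ and $\sum_i\Gamma(\varphi_i)(x)$ do not depend on $x$, and therefore equal their averages:
\begin{equation}\label{const}
|\Phi(x)|^2=j\;,\qquad\frac{\tav}{2d}\sum_{y\sim x}|\Phi(y)-\Phi(x)|^2=\Lambda_N:=\sum_{i=1}^j\mu_i\;.
\end{equation}
The sequence $\Lambda_N$ converges to some $\Lambda\in(0,\infty)$.

The matrices $O_\gamma$ form a subgroup $\mc K_N$ of the orthogonal group, and $\Phi(V_N)=\mc K_Nv_N$ is one of its orbits. Pass to a subsequence along which $v_N\to v$ and $\mc K_N$ converges in the Hausdorff distance. The limit $\mc K$ is a closed subgroup, hence a compact Lie group. Thus $\Phi(V_N)$ converges to $S=\mc Kv$, a compact smooth submanifold of $\bb R^j$, possibly disconnected.

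Every limit point of the law of $\Phi$ under $m$ is a $\mc K$-invariant probability on $S$. There is only one, the normalized Riemannian volume $\bar m$. By orthonormality of the $\varphi_k$,
\begin{equation}\label{ortho}
\int z_i\,d\bar m=0\;,\qquad\int z_iz_l\,d\bar m=\mathbf 1\{i=l\}\;,\qquad 1\le i,l\le j\;.
\end{equation}
In particular, $S$ is not a single point.

\begin{lemma}\label{l6}
The dimension of $S$ is at most $1$.
\end{lemma}

\begin{proof}
Suppose that the dimension is $D\ge2$. For small $\epsilon$, balls of radius $\epsilon$ centered on $S$ have $\bar m$-measure of order $\epsilon^D$. Moreover, $S$ contains $k\ge c\epsilon^{-2}$ points $z^1,\dots,z^k$ at mutual distances at least $3\epsilon$. The functions $f_l=(1-|\Phi-z^l|/\epsilon)_+$ have disjoint supports. By \eqref{const},
\[
\mc D(f_l)\le\frac{2\Lambda_N}{\epsilon^2}\,m\{|\Phi-z^l|\le\epsilon\}\;,\qquad
\<f_l,f_l\>_m\ge\frac14\,m\{|\Phi-z^l|<\epsilon/2\}\;.
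\]
At most two of the $f_l$ vary along any edge, so $\mc D(\sum_la_lf_l)\le2\sum_la_l^2\mc D(f_l)$. The min-max principle gives $\bar\mu_{k-1}\le C\epsilon^{-2}$, with $C$ independent of $\epsilon$. Hence $\bar\mu_i\le C'i$ for all large $i$, which contradicts \eqref{fatou}.
\end{proof}

\subsection{Graphs of degree $o(n)$}

\begin{proposition}\label{p1}
Assume that $d=o(n)$. Then $\bar\mu_{2k-1}=\bar\mu_{2k}=k^2\bar\mu_1$ for all $k\ge1$. The number $s=\pi^2/(3\bar\mu_1)$ is at most $1$, and $\{\mc Z(y^N_i,y^N_l)\}_{i\ne l}$ converges in law to
\[
\big\{\,s\,[\,1-6|U_i-U_l|(1-|U_i-U_l|)\,]\,\big\}_{i\ne l}\;,
\]
where the $U_i$ are i.i.d.\ and uniform on $[0,1]$.
\end{proposition}

\begin{proof}
Fix an admissible $j$ and a subsequence as above.

\smallskip\noindent\emph{Step 1: $S$ is a closed curve.} By \eqref{const} and \eqref{eig},
\begin{equation}\label{small}
\max_{x\sim y}|\Phi(y)-\Phi(x)|^2\le2d\Lambda_N/\tav\;\longrightarrow\;0\;.
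\end{equation}
As $G_N$ is connected, so is $S$. It is not a point, so by Lemma \ref{l6} it is a smooth closed curve. Let $F=(F_1,\dots,F_j):\bb R/\bb Z\to S$ be a diffeomorphism with constant speed $|F'|$. It maps the Lebesgue measure to $\bar m$.

Let $\Theta$ be a smooth map from a tubular neighborhood of $S$ to $\bb R/\bb Z$, with $\Theta\circ F$ the identity. For large $N$, set $\vartheta=\Theta\circ\Phi$. Its law under $m$ converges to the Lebesgue measure. Represent the increments of $\vartheta$ along edges by numbers in $(-1/2,1/2)$, and let
\[
a_N(x)=\frac{\tav}{2d}\sum_{y\sim x}[\vartheta(y)-\vartheta(x)]^2\;.
\]
By \eqref{const}, $a_N$ is uniformly bounded. By \eqref{small} and Taylor's formula, for smooth $f$, $g$ on $\bb R/\bb Z$,
\begin{equation}\label{chain}
\Gamma(f\circ\vartheta,g\circ\vartheta)=f'(\vartheta)\,g'(\vartheta)\,a_N+o(1)\quad\text{uniformly on }V_N\;.
\end{equation}

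\smallskip\noindent\emph{Step 2: the directions transverse to $S$ carry no energy.} Let $\psi_i=\varphi_i-F_i\circ\vartheta$, $i\le j$. Then $\psi_i=\Psi_i\circ\Phi$, where $\Psi_i(z)=z_i-F_i(\Theta(z))$ is smooth and vanishes on $S$. Hence $\|\psi_i\|_\infty\to0$. A second order expansion and \eqref{const} give
\[
|\mc L\psi_i|\le|\nabla\Psi_i(\Phi)\cdot\mc L\Phi|+C\Lambda_N\;.
\]
This is uniformly bounded, because $\mc L\varphi_k=-\mu_k\varphi_k$. Therefore
\begin{equation}\label{energy}
\mc D(\psi_i)=-\<\psi_i,\mc L\psi_i\>_m\;\longrightarrow\;0\;.
\end{equation}
By the Schwarz inequality, $\Gamma(\varphi_i)-\Gamma(F_i\circ\vartheta)\to0$ in $L^1(m)$. Sum over $i$, and use \eqref{const} and \eqref{chain}, to get $\Lambda_N-|F'|^2a_N\to0$ in $L^1(m)$. With $a=\Lambda/|F'|^2>0$, we conclude that, for all smooth $f$, $g$,
\begin{equation}\label{forms}
\mc D(f\circ\vartheta,g\circ\vartheta)\to a\int_0^1f'g'\;,\qquad
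\<f\circ\vartheta,g\circ\vartheta\>_m\to\int_0^1fg\;.
\end{equation}

\smallskip\noindent\emph{Step 3: the eigenvalues.} Let $\kappa_i=4\pi^2a\lceil i/2\rceil^2$, $i\ge0$, be the eigenvalues of $-a\,d^2/du^2$ on $\bb R/\bb Z$. Compose the corresponding eigenfunctions with $\vartheta$ and use them in the min-max principle. By \eqref{forms}, $\bar\mu_i\le\kappa_i$ for every $i\ge1$.

On the other hand, $\mu_i\<\varphi_i,g\circ\vartheta\>_m=\mc D(\varphi_i,g\circ\vartheta)$. By \eqref{energy} and \eqref{forms},
\[
\bar\mu_i\int_0^1F_i\,g=a\int_0^1F_i'\,g'\qquad\text{for all smooth $g$ and all }i\le j\;.
\]
In view of \eqref{ortho}, $F_1,\dots,F_j$ are orthonormal mean zero eigenfunctions of $-a\,d^2/du^2$, with eigenvalues $\bar\mu_1\le\dots\le\bar\mu_j$. So $\bar\mu_i\ge\kappa_i$, and hence $\bar\mu_i=\lceil i/2\rceil^2\bar\mu_1$, for $i\le j$.

All the $\bar\mu_i$ are finite, so there are arbitrarily large admissible indices. The numbers $\bar\mu_i$ do not depend on the subsequence chosen for a given $j$. Thus $\bar\mu_i=\lceil i/2\rceil^2\bar\mu_1$ for all $i$, and the admissible indices are the even integers. By \eqref{fatou}, $s=\sum_i1/\bar\mu_i\le1$.

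\smallskip\noindent\emph{Step 4: the Green function.} Let $j=2J$. For each $k\le J$, the pair $F_{2k-1},F_{2k}$ is an orthonormal basis of the span of $\cos2\pi ku$ and $\sin2\pi ku$. Hence, uniformly in $x$ and $y$,
\[
\mc Z_j(x,y)=\sum_{k=1}^J\frac{2\cos2\pi k[\vartheta(x)-\vartheta(y)]}{k^2\bar\mu_1}+o(1)\;.
\]
The variables $\vartheta(y^N_i)$ converge in law to the $U_i$. The resulting limit law of $\{\mc Z_j(y^N_i,y^N_l)\}_{i\ne l}$ does not depend on the subsequence, so it is the limit along the whole sequence. Let $J\uparrow\infty$, using \eqref{tail}, the bound $\mu_{j+1}\ge j+1$, and the identity
\[
\sum_{k\ge1}\frac{2\cos2\pi ku}{k^2}=\frac{\pi^2}3\,[1-6u(1-u)]\;,\qquad0\le u\le1\;.\qedhere
\]
\end{proof}

\subsection{Dense graphs}

\begin{proposition}\label{p2}
Assume that $d\ge\epsilon n$ for some $\epsilon>0$. Along a subsequence, $\{2-2\mc Z(y^N_i,y^N_l)\}_{i\ne l}$ converges in law to an array of the form described in Theorem \ref{t4}{\rm (iii)}.
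\end{proposition}

\begin{proof}
We have $\sum_k(1-\lambda_k)^2=\operatorname{tr}P^2=n/d\le1/\epsilon$, and $\lambda_k\to0$ whenever $\bar\mu_k<\infty$. So only finitely many $\bar\mu_k$ are finite. Let $j$ be the largest index with $\bar\mu_j<\infty$. It is admissible.

By \eqref{const}, at least $d/2\ge\epsilon n/2$ neighbors $y$ of each vertex $x$ satisfy $|\Phi(y)-\Phi(x)|^2\le4\Lambda_N/\tav$, and this bound vanishes. Hence $\bar m$ has an atom. Consequently $S$ is a finite set, with $q\ge2$ points, and $\bar m$ is uniform.

Let $\zeta(x)$ be the point of $S$ nearest to $\Phi(x)$, and call the level sets of $\zeta$ blocks. Let $\delta$ be the minimal distance in $S$. For large $N$, $\zeta(x)=\zeta(y)$ if and only if $|\Phi(x)-\Phi(y)|<\delta/2$. So the automorphisms of $G_N$ permute the blocks, transitively.

By \eqref{const}, each vertex has at most $Cd/\tav$ neighbors outside its block. Some vertex has at least one, so $\tav\le Cn$. For $z\ne z'$ in $S$, let $c_N(z,z')$ be $\tav/(nd)$ times the number of edges between the two blocks. These numbers are bounded. Pass to a subsequence along which $c_N\to c$ and the group of permutations induced on $S$ is constant. Then $c$ is invariant under this transitive group.

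Let $\mc E^c$ be the energy associated with $c$. Only edges between different blocks contribute to $\mc D(\,\cdot\,,g\circ\zeta)$, and $|\Phi-\zeta|\to0$ uniformly. Hence, for functions $f$, $g$ on $S$ and $i\le j$,
\[
\mc D(f\circ\zeta,g\circ\zeta)\to\mc E^c(f,g)\;,\qquad
\mc D(\varphi_i,g\circ\zeta)\to\mc E^c(z_i,g)\;,
\]
where $z_i$ is the $i$-th coordinate function. The first limit and the min-max principle give $\bar\mu_{q-1}<\infty$, that is, $q-1\le j$. The second gives $\mc E^c(z_i,g)=\bar\mu_i\<z_i,g\>_{\bar m}$. By \eqref{ortho}, $j=q-1$ and $1,z_1,\dots,z_j$ is an orthonormal eigenbasis of $\mc E^c$ in $L^2(\bar m)$.

Since $\bar\mu_1>0$, the conductances $c$ form a connected network. Its resistance is
\[
\varrho(z,z')=\bar{\mc Z}(z,z)+\bar{\mc Z}(z',z')-2\bar{\mc Z}(z,z')\;,\qquad
\bar{\mc Z}(z,z')=\sum_{i=1}^j\frac{z_iz_i'}{\bar\mu_i}\;\cdot
\]
By invariance, $\bar{\mc Z}(z,z)$ is constant, equal to $\sum_{i\le j}1/\bar\mu_i=:1-h$. As $\mu_{j+1}\to\infty$, \eqref{tail} shows that the array converges in law to
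\[
2-2\bar{\mc Z}(U_i,U_l)=2h+\varrho(U_i,U_l)\;.
\]
Finally, $\lambda_k\le2$ and $\tav\le Cn$, so
\[
h=\lim_{N}\sum_{k>j}\frac1{\mu_k}\ge\liminf_N\frac{n-1-j}{2\tav}>0\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
If $s_N\to0$, then $\mu_1\to\infty$, and \eqref{tail} with $j=0$ shows that $R_N(y^N_i,y^N_l)/\theta_N\to2$ in probability for $i\ne l$. Corollary \ref{c1} gives (i), and Theorem \ref{t1} shows that the model is mean-field.

Every subsequence has a further one along which all the $\mu_k$ converge in $[1,\infty]$, and $\bar\mu_1<\infty$ exactly when the limit of $s_N$ is positive. So (ii) follows from (i), Proposition \ref{p1}, \eqref{tail} and Corollary \ref{c1}; the limit depends only on $s$, and is thus reached along the whole sequence. In the same way, (iii) follows from Proposition \ref{p2}.

Suppose finally that $s_N$ does not vanish. Along a subsequence, we are in case (ii) with $s>0$, or in case (iii). In case (ii), the limit of $R_{12}+R_{34}-R_{13}-R_{24}$, in units of $\theta_N$, is negative when $U_1$, $U_2$ are near $1/4$ and $U_3$, $U_4$ are near $3/4$. In case (iii), it is negative when $U_1=U_2\ne U_3=U_4$. Both events have positive probability, so {\bf (H1)} fails. By Theorem \ref{t1}, the model is not mean-field.
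\end{proof}

\end{document}
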